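\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Ed}{\mathcal E}
\newcommand{\LG}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\vv}{\mathbf v}
\newcommand{\e}{\mathbf e}
\newcommand{\pin}{\pi^{\mathrm{in}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
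\title[Collision statistics in space and time]{Collision statistics in space and time for $\ZZ^d$ map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coupled map lattices, rare events, cluster expansion, Poisson cluster processes}

\begin{abstract}
We study rare collisions in the Keller--Liverani map lattice on $\ZZ^d$. The site dynamics is any mixing piecewise expanding map, and the collision zones have size $\delta$ on an arbitrary set of edges. We prove an exponential law for the first collision time with the optimal relative error $O(\delta^2)$, and we obtain the first collision rate per lattice unit of the infinite system. We approximate the whole space-time collision process by a Poisson cluster process in total variation, with an error whose order is attained. Finally, we identify the joint limit of the times, edges and positions of the collisions. These results strengthen the limit laws of Bahsoun and Phalempin and answer their question on spatio-temporal limits.
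\end{abstract}
\maketitle

\section{Introduction}
A chaotic orbit typically waits an almost exponential time before it enters a small set, and its later visits form an almost compound Poisson process. In finite dimensions both facts can be read off from perturbed transfer operators \cite{KL09b,K12,AFGV}, and one can also describe where in the set the orbit lands \cite{PS20,Z22}. Much less is known for coupled map lattices, whose rigorous theory began with \cite{BS88}. Keller and Liverani \cite{KL09} introduced a lattice in which the interaction is itself a rare event: two neighbours exchange their states when both lie in small collision zones. It is a simplified version of the gas of confined particles in \cite{GG08}.

The closest earlier work is that of Bahsoun and Phalempin \cite{BP}. They take a site map with onto branches, and shrink to size $\delta$ the zones of the $2d$ edges at one site. They state a first order formula for the first collision rate at that site, an exponential law with error $C(t\vee1)e^{-t}\delta^2|\log\delta|$, and a compound Poisson limit, without a rate, for the number of collisions. They ask whether a spatio-temporal limit theorem holds \cite[Remark 2.8]{BP}. Before that, Bahsoun and S\'elley \cite{BS22} studied the first collision anywhere in a finite periodic lattice. Their errors depend on the size of the lattice, and they leave the infinite volume limit open \cite[Remark 4.5]{BS22}. For a different, weakly coupled model, escape rates per site were obtained in \cite{BF11}.

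In this work the branches need not be onto, and the zones shrink on any set of edges, possibly on all of them. We prove three theorems. The first determines the probability of seeing no collision on a finite set $F$ of these edges up to a factor $\exp O(\delta^2|F|)$, at all times. This removes both $|\log\delta|$ and $t\vee 1$ from the error in \cite{BP}, and the order that remains is optimal. It also gives the collision rate per lattice unit of the infinite system. The second theorem approximates the entire collision process in total variation. For fixed $F$ and times up to $t\delta^{-2}$ the error is $O(t\delta^2|\log\delta|)$. The third is the spatio-temporal limit theorem asked for in \cite{BP}, with an explicit description of the clusters. As in all the works on this model, every collision zone must be smaller than a fixed threshold.

Our main tool is a cluster expansion in space and time. Such expansions are classical for weakly coupled maps \cite{BK96,FR00}; see \cite{Sch} for a bounded variation setting. Here we use the fact that collisions only permute the states, which reduces the estimates to one dimension. We use none of the results of \cite{BP}. In fact the spectral gap stated there cannot hold in the form given, see Remark \ref{rem:gap}.

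Section \ref{sec:set} describes the model, states Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}, and works out an example. Sections \ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3} prove the three theorems in turn. Section \ref{sec:LY}, which does not depend on those three sections, proves the Lasota--Yorke inequalities that they use.

\section{Setting and statement of the main results}\label{sec:set}
Let $I=[0,1]$ and $X=I^{\ZZ^d}$, and write $m$ for Lebesgue measure on either space. Let $\tau:I\to I$ have finitely many monotone branches, each with a $C^2$ extension to the closure of its domain, and let $|\tau'|\ge\alpha>1$. We assume that $\tau$ is mixing in the sense of \eqref{eq:mix} below.

Let $V^+$ be the standard basis of $\ZZ^d$ and $V=V^+\cup-V^+$. Fix points $a_\vv$, $\vv\in V$, and put $A_{r,\vv}=(a_\vv-r/2,a_\vv+r/2)$. Fix $\eps>0$ such that the $A_{\eps,\vv}$ are disjoint subsets of $I$, and let $A_\eps$ be their union. Let $\Ed$ be the set of all edges $\e=(\p,\p+\vv)$, $\vv\in V^+$, and put
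$$H_{r,\e}=\{x\in X:\ x_\p\in A_{r,\vv},\ x_{\p+\vv}\in A_{r,-\vv}\}.$$
Fix any set $E\subset\Ed$ and let $0\le\delta\le\eps$. A configuration $x$ has a \emph{collision} on $\e\in E$ if $x\in H_{\delta,\e}$, and on $\e\notin E$ if $x\in H_{\eps,\e}$. No site takes part in two collisions at once. The map
$$T_\delta:X\to X$$
exchanges the two coordinates on every edge with a collision and then applies $\tau$ to every coordinate. Thus $T_0$ is the lattice decoupled along $E$. If $E$ consists of the edges at a site $\p^*$, then $T_\delta$ and $T_0$ are the maps $T_{\eps,\delta}$ and $T_{\eps,\p^*}$ of \cite{BP}. If $E=\Ed$, all zones have size $\delta$, as in \cite{KL09,BS22}.

We regard the coordinates as \emph{particles}. The particle that starts at $\p$ moves at most one site per step, and its value at time $n$ is $\tau^nx_\p$ wherever it is. Moreover $(T_\delta x)_\p$ depends only on $x_\p$ and its neighbours. Hence a statement about finitely many sites and times can be checked in a large finite box, with the edges that leave the box removed.

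\subsection{Banach spaces and notation}\

\noindent$\bullet$ For $h\in L^1(I)$, let $\|h\|$ be the essential variation on $\RR$ of $h$ extended by zero. Then $2|h|_1\le2|h|_\infty\le\|h\|$.

\noindent$\bullet$ Let $P$ be the transfer operator of $\tau$. We assume that there are a probability density $\rho$ of bounded variation and $\sigma\in(\alpha^{-1},1)$ such that
\begin{equation}\label{eq:mix}
\|P^nh-\Pi h\|\le C\sigma^n\|h\|,\qquad \Pi h:=\rho\int h\,dm .
\end{equation}
This holds when $\tau$ has a unique absolutely continuous invariant probability and it is mixing. In particular it holds, with $\inf\rho>0$, when the branches are onto \cite{BG}.

\noindent$\bullet$ For finite $\Lambda\subset\ZZ^d$ and $h\in L^1(I^\Lambda)$, extended by zero, let
$$\Var_\p h=\int\|h(\cdot,x_{\ne\p})\|\,dx_{\neq\p}=\lim_{t\to0}\frac{|h(\cdot+t1_\p)-h|_1}{|t|},\qquad\|h\|=\max_{\p\in\Lambda}\Var_\p h,$$
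where $1_\p$ is the unit vector in the coordinate $\p$. As in \cite{KL09,BP}, $\B$ is the space of measures $\mu$ on $X$ whose marginals have densities $\mu_\Lambda$ with $\|\mu\|:=\sup_\Lambda\|\mu_\Lambda\|<\infty$. We write $\LG_\delta\mu=\mu\circ T_\delta^{-1}$. For small $\eps$, $T_\delta$ has a unique invariant probability $\mu_\delta\in\B$ (Proposition \ref{prop:LY}).

\noindent$\bullet$ Let $\Omega=E\times\NN_0$. Distances in space and in space-time are $\ell^1$ distances, an edge being identified with its midpoint.

\noindent$\bullet$ Throughout, $0<\eps\le\eps_0$. The threshold $\eps_0$ depends only on $\tau$ and $d$. Unless we say otherwise, so do the positive constants $C,c$ and those implied by $O(\cdot)$.

\subsection{Rare events on a set of edges}
Let $0<\delta\le\eps$. For $\omega=(\e,n)\in\Omega$ let $\xi_\omega=1_{H_{\delta,\e}}\circ T_\delta^n$. For a finite set $F\subset E$, the number of collisions and the first collision time on $F$ are
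$$Z_n(F)=\sum_{\e\in F}\sum_{j=0}^{n-1}\xi_{(\e,j)},\qquad t_{\delta,F}=\inf\{n\ge0:\ Z_{n+1}(F)>0\}.$$

\begin{thm}\label{thm:1}
There is $R>1$, depending only on $\tau$ and $d$, such that the following holds for all $0<\delta\le\eps\le\eps_0$, all $E$, all finite $F\subset E$ and $\mu\in\{m,\mu_0,\mu_\delta\}$.
\begin{enumerate}
\item There is a holomorphic function $\PP_{\delta,F}$ on $\{|z|<R\}$, independent of $\mu$ and bounded by $C\delta^2|F|$, such that for all $n\ge1$ and $|z|<R$
$$\int z^{Z_n(F)}d\mu=\exp\big(n\PP_{\delta,F}(z)+O(\delta^2|F|)\big).$$
In particular, the first collision rate $r_{\delta,F}=-\PP_{\delta,F}(0)$ exists, and
$$\big|\log\mu\{t_{\delta,F}\ge n\}+n\,r_{\delta,F}\big|\le C\delta^2|F|.$$
\item If $r_{\delta,F}>0$ and $\delta^2|F|\le1$, then for all $t>0$
$$\big|\mu\{r_{\delta,F}\,t_{\delta,F}\ge t\}-e^{-t}\big|\le C\delta^2|F|\,e^{-t}.$$
\item Let $E=\Ed$, and let $F_L$ be the set of edges $(\p,\p+\vv)$ with $\p\in[0,L)^d$, $\vv\in V^+$. There is a first collision rate per lattice unit $r^\infty_\delta$ such that for all integers $L\ge1$
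$$\big|L^{-d}r_{\delta,F_L}-r_\delta^\infty\big|\le C\delta^2/L .$$
\end{enumerate}
\end{thm}

The next theorem concerns the joint law of all collisions in a finite set $U\subset\Omega$. Order $U$ in any way. For $\omega\in U$ let
$$B_\omega=\{\omega'\in U:\ |\omega-\omega'|\le C_0|\log\delta|\},$$
where $C_0=C_0(\tau,d)$ is fixed in Section \ref{sec:pf2}. For a nonempty set $S\subset U$ with first point $\omega$, put
$$\lambda(S)=\mu\big(\{\omega'\in B_\omega:\xi_{\omega'}=1\}=S\big).$$
Let $N_S$ be independent Poisson variables with means $\lambda(S)$. Then $\zeta=\sum_SN_S1_S$ is a Poisson cluster process on $U$.

\begin{thm}\label{thm:2}
For $0<\delta\le\eps\le\eps_0$, every $E$, every finite $U\subset\Omega$ and $\mu\in\{m,\mu_0,\mu_\delta\}$, the law of $(\xi_\omega)_{\omega\in U}$ under $\mu$ satisfies
$$d_{TV}\big((\xi_\omega)_{\omega\in U},\zeta\big)\le C\delta^4\sum_{\omega\in U}|B_\omega|\le C|U|\,\delta^4|\log\delta|^{d+1}.$$
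If $U=F\times[0,n)$ and $n\le t\delta^{-2}$, the distance is at most $Ct|F|^2\delta^2|\log\delta|$.
\end{thm}

We now fix $\eps$ and $E$ and let $\delta\to0$. Let $J=(-\frac12,\frac12)$. The \emph{mark} of $x\in H_{\delta,\e}$, $\e=(\p,\p+\vv)$, is its rescaled position in the collision zone,
$$u_{\delta,\e}(x)=\delta^{-1}(x_\p-a_\vv,\ x_{\p+\vv}-a_{-\vv})\in J^2 .$$
Writing $\mathrm D$ for a Dirac mass, we consider the point process on $[0,\infty)\times E\times\bar J^2$ given by
$$\mathcal N_\delta=\sum_{(\e,n)\in\Omega:\ \xi_{(\e,n)}=1}\mathrm D_{(n\delta^2,\ \e,\ u_{\delta,\e}\circ T_\delta^n)} .$$

Its limit is described by a lattice in which two particles carry an infinitesimal displacement. A \emph{tangent point} is a pair $(a,u)$ with $u\ne0$ and $a+su\in I$ for small $s>0$. It stands for $a+\delta u$. We extend $\tau$ by
$$\tau(a,u)=\big(\tau(a^\pm),\ \tau'(a^\pm)u\big),\qquad\pm=\operatorname{sign}u,$$
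and we say that $(a,u)\in A_{\eps,\vv}$ if $a+su\in A_{\eps,\vv}$ for all small $s>0$. On configurations of ordinary and tangent points, define $\hat T$ like $T_\delta$, with $A_{\delta,\vv}$ replaced by the set of tangent points $(a_\vv,u)$, $u\in J$. Define $\hat T_0$ in the same way, but with no exchanges on $E$.

For $\e=(\p,\p+\vv)\in E$, let $\hat H_\e$ be the set of configurations $y$ with $y_\p=(a_\vv,u)$ and $y_{\p+\vv}=(a_{-\vv},u')$, where $(u,u')\in J^2$, and with all other coordinates ordinary. We call $(u,u')$ the mark of $y$. Let $\hat H$ be the disjoint union of the $\hat H_\e$. We define a measure $\pi$ on each $\hat H_\e$ by
\begin{equation}\label{eq:pi}
\pi(J'\times J''\times B)=\lim_{\delta\to0}\delta^{-2}\mu_0\{x\in H_{\delta,\e}\cap B:\ u_{\delta,\e}(x)\in J'\times J''\}.
\end{equation}
Here $J',J''\subset J$ are intervals, and $B$ is a Borel condition on finitely many of the other coordinates. Let $\hat R:\mathcal R\to\hat H$ be the first return map of $\hat T_0$, where $\mathcal R\subset \hat H$ is the set of points that do return. The \emph{entrance measure} is
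$$\pin=\pi-\hat R_*(\pi|_{\mathcal R}).$$
The \emph{cluster} $\Cl_y$ of $y\in\hat H$ is the point measure on $E\times\bar J^2$ that records the edge and the mark of $\hat T^ny$ for each $n\ge0$ with $\hat T^ny\in\hat H$. It is finite, because displacements grow by a factor of at least $\alpha$ at each step. We write $\Cl_y(F)=\Cl_y(F\times\bar J^2)$.

\begin{thm}\label{thm:3}
Let $\eps\le\eps_0$ and $E\subset\Ed$. The limit \eqref{eq:pi} exists, $\pin$ is a nonnegative measure, and $\pin\{y:\Cl_y(F)>0\}<\infty$ for each finite $F\subset E$. Moreover, the following holds as $\delta\to0$.
\begin{enumerate}
\item Under every probability $\mu\in\B$, the process $\mathcal N_\delta$ converges in law, for the vague topology, to
$$\mathcal N=\sum_i\mathrm D_{t_i}\otimes\Cl_{y_i},$$
where $(t_i,y_i)_i$ is a Poisson process on $[0,\infty)\times\hat H$ with intensity $dt\otimes\pin$. The finite dimensional distributions of $Z_{\lceil t\delta^{-2}\rceil}(F)$ converge to those of the compound Poisson process $\sum_{t_i<t}\Cl_{y_i}(F)$.
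\item For $|z|<1$,
$$\delta^{-2}\PP_{\delta,F}(z)\to\int\big(z^{\Cl_y(F)}-1\big)\,d\pin(y).$$
In particular $\delta^{-2}r_{\delta,F}\to\pin\{y:\Cl_y(F)>0\}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $\eps\le\eps_0$.
\begin{enumerate}
\item Let $E$ be finite and nonempty, let $H_\delta=\bigcup_{\e\in E}H_{\delta,\e}$, and assume $\inf\rho>0$. Then $\delta^{-2}\mu_0(H_\delta)\to\pi(\hat H)>0$, and
$$r_{\delta,E}=\theta\,\mu_0(H_\delta)(1+o(1)),\qquad\theta=1-\frac{\pi(\mathcal R)}{\pi(\hat H)}\in[1-\alpha^{-2},1].$$
\item Let $E=\Ed$. Then the restrictions of $\mathcal N$ to different edges are independent. If $\rho$ is continuous at each $a_\vv$, and the orbits of these points avoid the endpoints of the branches, then
$$\lim_{\delta\to0}\delta^{-2}r_\delta^\infty=\sum_{\vv\in V^+}\theta_\vv\,\rho(a_\vv)\rho(a_{-\vv}).$$
Here $\theta_\vv=1-|(\tau^k)'(a_\vv)(\tau^k)'(a_{-\vv})|^{-1}$ if $(a_\vv,a_{-\vv})$ has least period $k$ under $\tau\times\tau$, and $\theta_\vv=1$ if it is not periodic.
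\end{enumerate}
\end{cor}

\begin{rem}
Item (1) of the corollary contains the setting of \cite{BP}, and $\theta$ is the extremal index. In that setting Theorem \ref{thm:1}(2) is the exponential law of \cite[Theorem 2.2]{BP} with error $C\delta^2e^{-t}$. No normalisation of $t_{\delta,E}$ gives a smaller order, since as $t\downarrow0$ the error tends to $\mu_0(H_\delta)\asymp\delta^2$. Item (2) is a formula of the type found in \cite{BS22} for a fixed finite torus. Here we use boxes in the infinite lattice, and the volume tends to infinity first.
\end{rem}

\begin{rem}\label{rem:gap}
The spectral gap in \cite[Theorem 2.1(1)]{BP} is the estimate $\|\LG_0^n\nu\|\le C\gamma^n\|\nu\|$, with $\gamma<1$, for all $\nu\in\B$ with $\nu(X)=0$. It fails for $\tau(x)=5x\bmod1$, for every $\eps$. Indeed, let $\mu\in\B$ be the product measure with density $2x$ at every site. In $n$ steps particles move at most $n$ sites. So, by the law of large numbers, the average of the coordinates of $T_0^nx$ over growing cubes tends to $\frac12$ for $m$-a.e.\ $x$, and to $\int2x\,\tau^n(x)dx=\frac12+\frac16 5^{-n}$ for $\mu$-a.e.\ $x$. Hence $\LG_0^n\mu$ and $\LG_0^nm$ are mutually singular, and $\|\LG_0^n(\mu-m)\|\ge2$ for all $n$. What does hold is the local estimate of Proposition \ref{prop:LY}(2). For this reason we work with $e^{-r_{\delta,F}}$ in place of a leading eigenvalue.
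\end{rem}

\subsection{An example}
Let $d=1$ and $\tau(x)=5x\bmod1$, so that $\rho=1$. We consider three choices of centres.

\smallskip
\noindent(a) \emph{Fixed points.} Let $a_1=\frac12$, $a_{-1}=\frac14$, and let $E$ consist of the two edges at a site, as in \cite[Section 2.3]{BP}. A tangent particle at $a_1$ can only move to the right, and one at $a_{-1}$ only to the left. Under $\hat T_0$ neither of them moves, so $\mathcal R=\{|u|,|u'|<\frac1{10}\}$ and $\theta=1-5^{-2}$. (The value $1-5^{-4}$ in \cite{BP} omits the return at time one.) Under $\hat T$ the two particles pass each other and never meet again. So each cluster is a single point, and $\mathcal N$ is a Poisson process.

\smallskip
\noindent(b) \emph{An orbit of period two.} Let $a_1=\frac13$, $a_{-1}=\frac23$ and $E=\Ed$. Then $\mu_0=m$, returns under $\hat T_0$ take two steps, and $\pin=(1-5^{-4})\pi$. On each edge, independently, clusters arrive at rate $1-5^{-4}$. Their marks are
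$$(u,u'),\quad(5u',5u),\quad(25u,25u'),\quad\dots$$
for as long as these lie in $J^2$, with $(u,u')$ uniform on $J^2$. A cluster has more than $j$ points with probability $25^{-j}$. Its mean size is $25/24$, which is not $1/\theta_1$.

\smallskip
\noindent(c) \emph{The logarithm in Theorem \ref{thm:2} is needed.} Let $a_1=\frac1{10}$, $a_{-1}=\frac3{10}$, $E=\Ed$, $\mu=\mu_\delta$ and $U=\{\e\}\times[0,\delta^{-2})$. Both centres are mapped to the fixed point $\frac12$. So after a collision both particles stay outside the zones for $\ell=\lfloor\log_5(1/\delta)\rfloor-1$ steps, and two collisions on $\e$ are more than $\ell$ steps apart. Theorem \ref{thm:3}, stationarity and Fatou's lemma give $\liminf\delta^{-2}\mu(\xi_\omega)\ge1$. With \eqref{eq:two} below it follows that $\lambda(\{\omega\})\ge\delta^2/2$ for small $\delta$. Cut time into windows of length $\ell$. Independently in each window, two one-point clusters of $\zeta$ occur with probability at least $c\ell^2\delta^4$. The total variation distance is therefore at least $c\delta^2|\log\delta|$.

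\subsection{Strategy of the proofs}\

\noindent$\bullet$ We cut time into blocks of a fixed length. Over one block the operator acting on a particle is $\Pi$ plus small terms. Since $\Pi$ erases the memory of the particle, the generating function of the collisions is a sum over connected sets of small terms, called polymers.

\noindent$\bullet$ A polymer contributes only through a collision on $E$ in its last block. That collision supplies a factor $\delta^2$, although the zones outside $E$ have size $\eps$. The resulting series for the logarithm of the generating function gives Theorems \ref{thm:1} and \ref{thm:2}.

\noindent$\bullet$ For Theorem \ref{thm:3} we show that the densities of $\mu_0$ have one-sided traces at the collision centres. We compute the Laplace functional over a short time by comparing $T_\delta$ with $T_0$, and then join the short times using loss of memory.

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}
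For use in Section \ref{sec:pf3} we allow the exchanges on $E$ to be turned off at some times. A \emph{schedule} is a sequence of maps $T^{(n)}\in\{T_0,T_\delta\}$, $n\ge0$. For a schedule we put
$$\xi_{(\e,n)}=1_{H_{\delta,\e}}\circ T^{(n-1)}\circ\dots\circ T^{(0)},$$
and we call $(\e,n)\in\Omega$ a \emph{visit} if $\xi_{(\e,n)}=1$. The theorems concern the constant schedule $T_\delta$.

In this section $S$ ranges over the nonempty finite multisets in $\Omega$. We write $S(\omega)$ for the multiplicity of $\omega$, and $S(U)=\sum_{\omega\in U}S(\omega)$, $|S|=S(\Omega)$, $z^S=\prod_\omega z_\omega^{S(\omega)}$.

\begin{prop}\label{prop:exp}
There is $R>1$ with the following property. For each schedule and each $\mu\in\{m,\mu_0,\mu_\delta\}$ there are real numbers $\nu^\mu(S)$ such that
\begin{equation}\label{eq:levy}
\int\prod_\omega z_\omega^{\xi_\omega}\,d\mu=\exp\sum_S\nu^\mu(S)(z^S-1)
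\end{equation}
whenever all $|z_\omega|\le R$ and only finitely many $z_\omega$ differ from $1$. For all $\omega=(\e,n)\in\Omega$,
\begin{align}
\sum_{S\ni\omega}|\nu^\mu(S)|\,R^{|S|}e^{c\diam S}&\le C\delta^2,\label{eq:decay}\\
\sum_{S\ni\omega}|\nu^\mu(S)-\nu^{\mu_\delta}(S)|\,R^{|S|}&\le C\delta^2e^{-cn}.\label{eq:initial}
\end{align}
\end{prop}

Differentiate \eqref{eq:levy} at $z\equiv1$. The mean of $\xi_\omega$ is $\sum_S\nu^\mu(S)S(\omega)$, and for $\omega\ne\omega'$ the covariance of $\xi_\omega$ and $\xi_{\omega'}$ is $\sum_S\nu^\mu(S)S(\omega)S(\omega')$. Hence, for every schedule,
\begin{equation}\label{eq:two}
\mu(\xi_\omega)\le C\delta^2,\qquad\mu(\xi_\omega\xi_{\omega'})\le C\delta^2e^{-c|\omega-\omega'|}+C\delta^4 .
\end{equation}

\subsection{One particle over one block of time}
Let $\A$ be the partition of $I$ into the sets $A_{\delta,\vv}$, $A_{\eps,\vv}\setminus A_{\delta,\vv}$ ($\vv\in V$) and $I\setminus A_\eps$. Let $\A_N=\bigvee_{j<N}\tau^{-j}\A$. For $W\in\A_N$ put $P_Wh=P^N(1_Wh)$. Let $W_0=\bigcap_{j<N}\tau^{-j}(I\setminus A_\eps)$. Let $\A_N^\delta$ be the set of atoms whose points enter some $A_{\delta,\vv}$ at a time $j<N$. Define
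$$Q_{W_0}=P_{W_0}-\Pi,\qquad Q_W=P_W\quad(W\ne W_0).$$
Since $\sum_WQ_W=P^N-\Pi$, we have
\begin{equation}\label{eq:cancel}
\sum_{W\in\A_N}\int Q_Wh\,dm=0 .
\end{equation}

\begin{lem}\label{lem:small}
Given $\kappa\in(0,1)$, there are $\eta>0$, $N\ge1$ and $\eps_0>0$ such that, for $\delta\le\eps\le\eps_0$, the norm $\|h\|_*=|h|_1+\eta\|h\|$ satisfies $\|1\|_*\le2$, $\|\rho\|_*\le2$ and
$$\sum_{W\in\A_N}\|Q_Wh\|_*\le\kappa\|h\|_*,\qquad\sum_{W\in\A_N^\delta}|Q_Wh|_1\le\frac{CN}{\eta}\,\delta\,\|h\|_* .$$
\end{lem}
\begin{proof}
By \eqref{eq:mix}, $|P^j|h||_\infty\le C\|h\|$ for all $j$. Therefore
$$\sum_{W\ne W_0}|P_Wh|_1\le\sum_{j<N}\int_{A_\eps}P^j|h|\,dm\le CN\eps\|h\|.$$
The same argument with $\delta$ in place of $\eps$ gives the second inequality. Lemma \ref{lem:LY} gives $\sum_W\|P_Wh\|\le C(\sigma^N\|h\|+|h|_1)$. As $Q_{W_0}=(P^N-\Pi)-\sum_{W\ne W_0}P_W$, we obtain for $\eta\le1$
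$$\sum_W\|Q_Wh\|_*\le C\Big(\eta+\frac{\sigma^N+N\eps}{\eta}\Big)\|h\|_* .$$
Choose first $\eta$, then $N$, and then $\eps_0$.
\end{proof}

We fix $\kappa$ by $16e^2(2d+2)^2\kappa=(2d+4)^{-1}$. We take $\eta$ and $N$ from the lemma, and we put $R=2^{1/N}$.

\subsection{The polymer expansion}
We use the theorem of Koteck\'y and Preiss \cite{KP86}, in the form of \cite[Proposition 5.3 and Theorem 5.4]{FV}. Consider a finite set of polymers with a symmetric and reflexive incompatibility relation $\not\sim$. Let $\bar w\ge0$ and $b>0$ be functions on it with
\begin{equation}\label{eq:KP}
\sum_{\gamma'\not\sim\gamma}\bar w(\gamma')e^{b(\gamma')}\le b(\gamma)\quad\text{for all }\gamma.
\end{equation}
Then for complex weights with $|w|\le\bar w$,
\begin{equation}\label{eq:KP1}
\sum_{\Gamma\text{ pairwise compatible}}\ \prod_{\gamma\in\Gamma}w(\gamma)=\exp\sum_{k\ge1}\sum_{\gamma_1,\dots,\gamma_k}\phi(\gamma_1,\dots,\gamma_k)\prod_{i=1}^kw(\gamma_i).
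\end{equation}
The Ursell coefficients $\phi$ are real and symmetric. They depend only on the incompatibility graph of the tuple, and vanish unless that graph is connected. For each $\gamma_1$,
\begin{equation}\label{eq:KP2}
\sum_{k\ge1}k\sum_{\gamma_2,\dots,\gamma_k}|\phi(\gamma_1,\dots,\gamma_k)|\prod_{i=2}^k\bar w(\gamma_i)\le e^{b(\gamma_1)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
We work first in a finite box $\Lambda$, at times $-k_-N\le n<k_+N$, and start from Lebesgue measure. For $\mu=m$ we take $k_-=0$. For $\mu=\mu_0$ or $\mu_\delta$ we use $T_0$ or $T_\delta$, respectively, at negative times. Visits are recorded only at times $n\ge0$. Let $G(z)$ be the expectation of $\prod_\omega z_\omega^{\xi_\omega}$. On polynomials in $z$ we use the submultiplicative norm $\|\cdot\|_R$, which sums the moduli of the coefficients with weights $R^{\text{degree}}$.

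\smallskip
\noindent\emph{Step 1: polymers.} A \emph{cell} is a pair $(\p,k)\in\Lambda\times[-k_-,k_+)$, and the cells with a given $k$ form a \emph{layer}. Label $(\p,k)$ by the atom of $\A_N$ that contains the coordinate at $\p$ at time $kN$. The labels of a layer tell which zone each particle occupies at each time of the block. By induction on time, they determine all exchanges and visits in the block. So a labelling assigns to each particle a sequence of cells, and hence a sequence of atoms $W_1,W_2,\dots$. The initial values of the particles are independent. Thus the probability of a labelling is the product over the particles of $\int\cdots P_{W_2}P_{W_1}1\,dm$.

Now substitute $P_{W_0}=\Pi+Q_{W_0}$ and expand. This introduces an extra label $\Pi$, which counts as $W_0$ in determining the motion, while a label $W\in\A_N$ now carries the operator $Q_W$. Let $D\subset\ZZ^{d+1}$ be the set of cells not labelled $\Pi$. Since $\Pi h=\rho\int h\,dm$, the factor of a particle splits into a product over its \emph{runs}, that is, its maximal sequences of consecutive cells in $D$. A run with labels $W_1,\dots,W_j$ contributes
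$$\int Q_{W_j}\cdots Q_{W_1}h\,dm,$$
where $h=1$ if the run starts in the lowest layer, and $h=\rho$ otherwise.

A particle labelled $\Pi$ or $W_0$ neither moves nor takes part in a visit during its block. Hence a particle in a cell of $D$ stays, during that block, in the same nearest neighbour component of that layer of $D$. It follows that runs start exactly at the cells $(\p,k)\in D$ with $(\p,k-1)\notin D$, and that each run lies in one nearest neighbour component $\gamma$ of $D$. The runs and visits in $\gamma$ are determined by the labels in $\gamma$.

Call a nonempty connected set of cells a \emph{polymer}, and call two polymers compatible if their distance is at least $2$. We have shown that $G(z)$ is the left side of \eqref{eq:KP1}, with
$$w(\gamma)=\sum_{\text{labellings }\gamma\to\A_N}\ \prod_{\text{visits }\omega}z_\omega\prod_{\text{runs}}\int Q_{W_j}\cdots Q_{W_1}h\,dm .$$

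\smallskip
\noindent\emph{Step 2: the weights.} We claim that $w(\gamma)$ vanishes at $z\equiv1$ and that
\begin{equation}\label{eq:weight}
\|w(\gamma)\|_R\le C_1\delta^2(16\kappa)^{|\gamma|},
\end{equation}
where $C_1$ depends only on $\tau$ and $d$. Suppose that the top layer of $\gamma$ has $s$ cells, and fix the labels below it. They determine the functions $h_1,\dots,h_s$ that the runs bring into those cells. All these runs end in the top layer. So the sum over the top labels is
$$\sum_{W_1,\dots,W_s}M(W_1,\dots,W_s)\prod_{i=1}^s\int Q_{W_i}h_i\,dm,$$
where $M$ is the product of $z_\omega$ over the visits in the top layer. By \eqref{eq:cancel} we may replace $M$ by $M-1$. This shows that $w(\gamma)=0$ at $z\equiv1$. Moreover $M-1=0$ unless at least two of the $W_i$ lie in $\A_N^\delta$. A layer with $s$ cells has at most $Ns$ visits, so $\|M-1\|_R\le2^{s+1}$. By Lemma \ref{lem:small}, the sum over the top labels has norm at most
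$$C\delta^2s^2(2\kappa)^{s}\prod_{i=1}^s\|h_i\|_* .$$

To sum over the remaining labels, consider after each layer the product, over all runs begun so far, of the $\|\cdot\|_*$ norms of their current functions. Each new run multiplies this product by at most $2$. The lower labels determine which run enters which cell of the next layer. Hence summing over the labels of a layer with $s'$ cells multiplies the product by at most $\kappa^{s'}$. The visits of that layer cost at most $2^{s'}$, and a finished run contributes $|\int h\,dm|\le\|h\|_*$. Altogether $\|w(\gamma)\|_R\le C_1\delta^2|\gamma|^2(4\kappa)^{|\gamma|}$, which gives \eqref{eq:weight}.

\smallskip
\noindent\emph{Step 3: the logarithm.} Decrease $\eps_0$ so that $C_1\eps_0^2\le1$. Take $\bar w(\gamma)=(16e\kappa)^{|\gamma|}$ and $b(\gamma)=|\gamma|$. At most $(2d+2)^{2s}$ polymers of size $s$ contain a given cell. So the sum of $\bar w(\gamma)e^{|\gamma|}$ over the polymers containing that cell is at most $\sum_{s\ge1}(2d+4)^{-s}=(2d+3)^{-1}$. At most $(2d+3)|\gamma|$ cells lie within distance $1$ of $\gamma$, so \eqref{eq:KP} holds. By \eqref{eq:KP2} and \eqref{eq:weight}, for each cell $\beta$,
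\begin{equation}\label{eq:cluster}
\sum_{k\ge1}\ \sum_{\gamma_1\cup\dots\cup\gamma_k\ni\beta}|\phi(\gamma_1,\dots,\gamma_k)|\prod_{i=1}^k\|w(\gamma_i)\|_R\,e^{|\gamma_i|}\le\sum_{\gamma\ni\beta}\|w(\gamma)\|_R\,e^{2|\gamma|}\le C_1\delta^2 .
\end{equation}
If $\phi\ne0$, the set $\bigcup_i\gamma_i$ is connected and has at most $\sum_i|\gamma_i|$ cells.

\smallskip
\noindent\emph{Step 4: infinite volume.} Fix $z$ with finitely many $z_\omega\ne1$. Only tuples that meet the finitely many cells carrying these $\omega$ contribute to \eqref{eq:KP1}. The weights do not depend on $\Lambda$ or $k_+$, so \eqref{eq:cluster} allows us to let $\Lambda\uparrow\ZZ^d$ and $k_+\to\infty$. For $\mu=\mu_0,\mu_\delta$ we then let $k_-\to\infty$. The weights of polymers that avoid the lowest layer do not depend on $k_-$, and by \eqref{eq:cluster} the contribution of tuples that reach that layer tends to zero. By Proposition \ref{prop:LY}, $G(z)$ tends to the left side of \eqref{eq:levy}. The bound \eqref{eq:cluster} persists in the limit.

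Each term $\phi\prod_iw(\gamma_i)$ is a real polynomial that vanishes at $z\equiv1$, and so is a linear combination of the $z^S-1$. Define $\nu^\mu(S)$ by adding these coefficients over all tuples. Each $S$ that occurs in a term has $\diam S\le N\sum_i|\gamma_i|$. Thus \eqref{eq:cluster} gives \eqref{eq:levy} and \eqref{eq:decay}, with $c=1/N$. Finally, polymers in the layers $k\ge1$ have the same weights for all three measures. Any other tuple that involves $(\e,n)$ has $\sum_i|\gamma_i|\ge n/N$. This gives \eqref{eq:initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For a finite set $U\subset\Omega$ and a number $|z|\le R$ put
$$\Psi^\mu_U(z)=\sum_S\nu^\mu(S)\big(z^{S(U)}-1\big),\qquad\Psi_U=\Psi_U^{\mu_\delta}.$$
This is the unique continuous logarithm of the generating function of $\sum_{\omega\in U}\xi_\omega$ that vanishes at $1$. Hence $\Psi_U$ does not change when $U$ is shifted in time. By \eqref{eq:decay}, $|\Psi_U|\le C\delta^2|U|$. For disjoint $U$ and $U'$,
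\begin{equation}\label{eq:add}
\begin{split}
|\Psi_{U\cup U'}-\Psi_U-\Psi_{U'}|&=\Big|\sum_S\nu^{\mu_\delta}(S)(z^{S(U)}-1)(z^{S(U')}-1)\Big|\\
&\le C\delta^2\sum_{\omega\in U}e^{-c\dist(\omega,U')}.
\end{split}
\end{equation}
So $\psi_n=\Psi_{F\times[0,n)}$ satisfies $|\psi_{n+k}-\psi_n-\psi_k|\le C\delta^2|F|$. Comparing $\psi_{nk}$ with $k\psi_n$ and with $n\psi_k$, we get
$$|\psi_n/n-\psi_k/k|\le C\delta^2|F|\,(1/n+1/k).$$
Thus $\psi_n/n$ converges uniformly to a function $\PP_{\delta,F}$, and $|\psi_n-n\PP_{\delta,F}|\le C\delta^2|F|$. By \eqref{eq:initial}, $|\Psi^\mu_{F\times[0,n)}-\psi_n|\le C\delta^2|F|$. These functions are real at $z=0$, and $\{t_{\delta,F}\ge n\}=\{Z_n(F)=0\}$. This proves (1).

For (2), take $n=\lceil t/r_{\delta,F}\rceil$. Since $|nr_{\delta,F}-t|\le r_{\delta,F}\le C\delta^2|F|$, the probability in (2) equals $\exp(-t+O(\delta^2|F|))$.

For (3), note that $\mu_\delta$ is translation invariant, by uniqueness. So $r_{\delta,F}$ is unchanged by translations of $F$. For disjoint $F$ and $F'$, apply \eqref{eq:add} to $F\times[0,n)$ and $F'\times[0,n)$, divide by $n$, and let $n\to\infty$. This gives
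$$|r_{\delta,F\cup F'}-r_{\delta,F}-r_{\delta,F'}|\le C\delta^2\sum_{\e\in F}e^{-c\dist(\e,F')}.$$
The set $F_{LM}$ is a disjoint union of $M^d$ translates of $F_L$. Removing them one at a time, we find $|r_{\delta,F_{LM}}-M^dr_{\delta,F_L}|\le C\delta^2M^dL^{d-1}$. The same holds with $L$ and $M$ interchanged. Hence
$$|L^{-d}r_{\delta,F_L}-M^{-d}r_{\delta,F_M}|\le C\delta^2(1/L+1/M),$$
and (3) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}
We compare logarithms of generating functions in a convolution algebra, a method that goes back to Le Cam \cite{LC60}. Attaching a cluster to its first point is the usual declumping device, see \cite{AGG}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $C_0=2/c$, with $c$ as in \eqref{eq:decay}. We work in the Banach algebra of power series in $(z_\omega)_{\omega\in U}$ with the $\ell^1$ norm $\|\cdot\|_1$ of the coefficients. The total variation distance between two laws on $\NN_0^U$ is half the distance between their generating functions.

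For $B\subset U$, let $G_B$ be the left side of \eqref{eq:levy} and $\Xi_B$ the exponent on the right side, both with $z_\omega=1$ outside $B$. For a series $g$, let $[g]_\omega$ be the sum of its monomials that contain $z_\omega$. By \eqref{eq:decay},
\begin{equation}\label{eq:local}
\|[\Xi_U-\Xi_{B_\omega}]_\omega\|_1\le2\sum_{S\ni\omega,\ \diam S>C_0|\log\delta|}|\nu^\mu(S)|\le C\delta^4 .
\end{equation}
Write $G_{B_\omega}=1+g$ and $g'=g-[g]_\omega$. By \eqref{eq:two},
$$\|[g]_\omega\|_1=\mu(\xi_\omega)\le C\delta^2,\qquad\|g'\|_1\le\|g\|_1\le C\delta^2|B_\omega|\le\tfrac12 .$$
The last inequality holds for small $\eps_0$, since $|B_\omega|\le C|\log\delta|^{d+1}$. Both $\Xi_{B_\omega}$ and the series $\log(1+g)$ are continuous logarithms of $G_{B_\omega}$ on the unit polydisc that vanish at $z\equiv1$. So they are equal, and $[\Xi_{B_\omega}]_\omega=\log(1+g)-\log(1+g')$. From $\|g^k-g'^k\|_1\le k\|g\|_1^{k-1}\|[g]_\omega\|_1$ we get
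$$\|[\Xi_{B_\omega}]_\omega-[g]_\omega\|_1\le2\|g\|_1\|[g]_\omega\|_1\le C\delta^4|B_\omega|.$$
By \eqref{eq:local}, $\|[\Xi_U]_\omega-[G_{B_\omega}]_\omega\|_1\le C\delta^4|B_\omega|$ as well.

In this estimate keep only the monomials whose first variable is $z_\omega$. The corresponding coefficients of $G_{B_\omega}$ are the numbers $\lambda(S)$. Now sum over $\omega$. The nonconstant terms of
$$\Theta=\Xi_U-\sum_{\emptyset\ne S\subset U}\lambda(S)(z^S-1)$$
then have total norm at most $C\delta^4\sum_\omega|B_\omega|$. The same bound holds for the constant term, because $\Theta$ vanishes at $z\equiv1$. The generating function of $\zeta$ is $G_\zeta=\exp\sum_S\lambda(S)(z^S-1)$, and it has norm $1$. Therefore
$$\|G_U-G_\zeta\|_1=\|G_\zeta(e^\Theta-1)\|_1\le e^{\|\Theta\|_1}-1 .$$
As $d_{TV}\le1$, we obtain $d_{TV}\le C\|\Theta\|_1$, which is the main bound. If $U=F\times[0,n)$, then $|B_\omega|\le C|F||\log\delta|$, and this gives the last assertion.
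\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:pf3}
\subsection{Existence of the entrance measure}
For $y\in\hat H_\e$, let $y^\delta\in H_{\delta,\e}$ be obtained by replacing each tangent point $(a,u)$ by $a+\delta u$. Up to null sets this identifies $\hat H_\e$ with $H_{\delta,\e}$. Let $\pi_\delta$ be the measure on $\hat H_\e$ that corresponds to $\delta^{-2}\mu_0|_{H_{\delta,\e}}$. Let $\bar\rho(a)$ be the mean of the two one-sided limits of $\rho$ at $a$, and let $K$ be the constant of Lemma \ref{lem:product}.

\begin{lem}\label{lem:trace}
Let $\e=(\p,\p+\vv)\in E$.
\begin{enumerate}
\item The limit \eqref{eq:pi} defines a measure on $\hat H_\e$. Over each quadrant of $J^2$ it is the product of $du\,du'$ and a measure of mass at most $K^2$ on the other coordinates.
\item Let $\varphi_\delta$ be uniformly bounded functions of a fixed finite set of coordinates, with $\varphi_\delta\to\varphi$ Lebesgue a.e. Then $\pi_\delta(\varphi_\delta)\to\pi(\varphi)$.
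\item $\pi(\hat H_\e)\ge\bar\rho(a_\vv)\bar\rho(a_{-\vv})-C\eps|\log\eps|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ depend on a finite set $\Lambda$ of sites other than $\p$ and $\p+\vv$. Let $g_B$ be the density of $(x_\p,x_{\p+\vv})$ under $\mu_0|_B$, extended by zero to $\RR^2$. By Lemma \ref{lem:product},
$$0\le g_B\le K^{|\Lambda|+2}m(B),\qquad\Big|\int g_B\,\partial_1\partial_2\varphi\Big|\le K^2|\varphi|_\infty\quad(\varphi\in C_c^\infty(\RR^2)).$$
So $\partial_1\partial_2g_B$ is a finite signed measure, and $g_B$ agrees a.e.\ with its distribution function. That function has a limit at $(a_\vv,a_{-\vv})$ from each of the four open quadrants. Each limit is finitely additive in $B$ and at most $K^{|\Lambda|+2}m(B)$, so it is a measure on $I^\Lambda$. These measures are consistent as $\Lambda$ grows, and Kolmogorov's theorem gives (1).

The densities of $\pi_\delta$ on $J^2\times I^\Lambda$ are bounded by $K^{|\Lambda|+2}$, and their integrals over product sets converge. Hence they converge weak-$*$ in $L^\infty$. Since $\varphi_\delta\to\varphi$ in $L^1$, we get (2).

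For (3), suppose that $\tau^nx_\p\in A_{\delta,\vv}$ and $\tau^nx_{\p+\vv}\in A_{\delta,-\vv}$. By Lemma \ref{lem:product} and \eqref{eq:mix}, this event has $\mu_0$-measure
$$\int_{A_{\delta,\vv}}\rho\,dm\int_{A_{\delta,-\vv}}\rho\,dm+O(\sigma^n\delta^2).$$
Remove the points for which $\tau^jx_\q\in A_\eps$ for some $j<n$ and some other site $\q$ adjacent to $\p$ or $\p+\vv$. By the same two results this removes measure $O(n\eps\delta^2)$. For the remaining points the two particles do not move under $T_0$ before time $n$, so $T_0^nx\in H_{\delta,\e}$. Use the invariance of $\mu_0$, let $\delta\to0$, and take $n=\lceil\log\eps/\log\sigma\rceil$.
\end{proof}

\begin{lem}\label{lem:shadow}
Fix a finite schedule and a finite set of sites. Evolve $y^\delta$ by the schedule, and $y\in\hat H_\e$ by the corresponding maps $\hat T_0$, $\hat T$. For Lebesgue a.e.\ $y$ and all sufficiently small $\delta$, the two orbits have the same particles at those sites and the same visits on the edges between them. The marks of these visits converge as $\delta\to0$.
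\end{lem}
\begin{proof}
Only finitely many particles and times matter. For a.e.\ $y$ no ordinary particle ever lands on a centre. So for small $\delta$ none of the relevant ones enters a zone $A_{\delta,\vv}$. For a tangent particle with $\tau^j(a,u)=(a_j,u_j)$, we have $\tau^j(a+\delta u)=a_j+\delta u_j+O_{j,u}(\delta^2)$. For small $\delta$ this point lies in $A_{\eps,\vv}$ exactly when $(a_j,u_j)$ does. Unless $|u_j|=\frac12$, it lies in $A_{\delta,\vv}$ exactly when $a_j=a_\vv$ and $u_j\in J$. These memberships determine all exchanges and visits.
\end{proof}

We shall also use that, for distinct $\e,\e'\in E$,
\begin{equation}\label{eq:overlap}
\mu_0(H_{\delta,\e}\cap H_{\delta,\e'})\le K^4\delta^4 .
\end{equation}
Indeed, the intersection is empty if the edges share a site, and otherwise Lemma \ref{lem:product} applies.

\begin{lem}\label{lem:entrance}
We have $0\le\pin\le\pi$, and $\pi\{y:\Cl_y(F)>0\}<\infty$ for finite $F\subset E$.
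\end{lem}
\begin{proof}
Fix $\e\in E$ and $L\ge1$. Let $\varphi\ge0$ be a bounded continuous function of the mark and of finitely many other coordinates. Regard it as a function on $\hat H_\e$ and on $H_{\delta,\e}$, and extend it by zero. Let $H$ be the union of the $H_{\delta,\e'}$ with $\e'\in E$ and $|\e-\e'|\le L$. The first return map $R_H$ of $T_0$ to $H$ preserves $\mu_0|_H$, so
$$\int\varphi\,d\mu_0\ge\int_{H\cap\{\text{return time}\le L\}}\varphi\circ R_H\,d\mu_0 .$$
Divide by $\delta^2$ and let $\delta\to0$, using \eqref{eq:overlap} and Lemmas \ref{lem:trace} and \ref{lem:shadow}. If the first return of $y$ to $\hat H$ takes at most $L$ steps and lies in $\hat H_\e$, then the edge of $y$ is within distance $L$ of $\e$. Hence the limit gives
$$\pi(\varphi)\ge\int_{\mathcal R\cap\{\text{return time}\le L\}}\varphi\circ\hat R\,d\pi .$$
Letting $L\to\infty$ proves $\pin\ge0$.

If $y\in\hat H_\e$ and $\Cl_y(F)>0$, the visit to $F$ occurs at a time $j\ge\dist(\e,F)$. This forces $|u|,|u'|<\alpha^{-j}/2$. So $\pi\{\Cl_y(F)>0\}\le K^2\sum_\e\alpha^{-2\dist(\e,F)}<\infty$.
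\end{proof}

\subsection{The Laplace functional over a short time}
In the rest of this section constants may also depend on $F$, on the test function and on the initial measure. A \emph{step function} on $E\times\bar J^2$, or on $[0,\infty)\times E\times\bar J^2$, is a finite nonnegative combination of indicators of products of an edge and bounded intervals. Let $f$ be a step function supported in $F\times\bar J^2$, with $F$ finite. Put
$$f_\delta(x)=\sum_{\e\in F}1_{H_{\delta,\e}}(x)f(\e,u_{\delta,\e}(x)),\qquad Y_n=\exp\Big(-\sum_{j<n}f_\delta\circ T_\delta^j\Big),$$
and define $\hat Y_n$ from $\hat T$ in the same way. Let
$$\mathcal I(f)=\int\big(1-e^{-\int f\,d\Cl_y}\big)\,d\pin(y),\qquad g=\lceil|\log\delta|^2\rceil,\qquad\ell=g^2 .$$
The next proof compares one step of $T_0$ with one step of $T_\delta$. The same comparison produces the two families of coefficients in \cite[Theorem 2.5]{BP}.

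\begin{lem}\label{lem:block}
As $\delta\to0$, $\ \mu_0(Y_\ell\circ T_\delta^g)=1-\ell\delta^2\,\mathcal I(f)+o(\ell\delta^2)$.
\end{lem}
\begin{proof}
Let $E_n=\{\e\in E:\dist(\e,F)\le n\}$.

\smallskip
\noindent\emph{Removing the first $g$ steps.} Consider the two orbits of $x$ that use $T_\delta$, respectively $T_0$, for $g$ steps and $T_\delta$ afterwards. Suppose that one of them has no visit in $E_{g+\ell}\times[0,g)$. By induction on time, the two orbits then agree at all sites that can influence $F$ before time $g+\ell$. So if $Y_\ell(T_\delta^gx)\ne Y_\ell(T_0^gx)$, both orbits have a visit in $E_{g+\ell}\times[0,g)$, and at least one has a visit in $F\times[g,g+\ell)$. We sum \eqref{eq:two} over these pairs of points, for both schedules. Since $\mu_0$ is $T_0$-invariant, we get
\begin{equation}\label{eq:switch}
|\mu_0(Y_\ell\circ T_\delta^g)-\mu_0(Y_\ell)|\le C\delta^2+C\ell^{d+2}\delta^4=o(\ell\delta^2).
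\end{equation}

\smallskip
\noindent\emph{Telescoping.} Put $\Delta_n=Y_{n-1}\circ T_0-Y_n$. By invariance again,
\begin{equation}\label{eq:tele}
1-\mu_0(Y_\ell)=\sum_{n=1}^\ell\mu_0(\Delta_n).
\end{equation}
The function $\Delta_n$ vanishes outside $\bigcup_{\e\in E_n}H_{\delta,\e}$. In particular $|\mu_0(\Delta_n)|\le Cn^d\delta^2$.

Fix $L$ and let $L\le n\le\ell$. Suppose $\Delta_n(x)\ne\Delta_L(x)$, and consider the two orbits of $x$ that start with $T_0$, respectively $T_\delta$, and continue with $T_\delta$. If $x\in H_{\delta,\e}$ for some $\e\in E_L$, one of these orbits has a visit in $F\times[L,n)$. Otherwise $\Delta_L(x)=0\ne\Delta_n(x)$. Then $x\in H_{\delta,\e}$ for some $\e\in E_n\setminus E_L$, and one of the orbits has a visit in $F\times[0,n)$. In both cases one orbit has two visits at distance at least $L$, one in $E_n\times\{0\}$ and one in $F\times[0,n)$. By \eqref{eq:two},
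\begin{equation}\label{eq:trunc}
|\mu_0(\Delta_n)-\mu_0(\Delta_L)|\le C\delta^2e^{-cL/2}+C\ell^{d+1}\delta^4 .
\end{equation}

\smallskip
\noindent\emph{The limit.} For fixed $L$, \eqref{eq:overlap} and Lemmas \ref{lem:trace} and \ref{lem:shadow} give
$$\lim_{\delta\to0}\delta^{-2}\mu_0(\Delta_L)=\int_{\hat H}(1-\hat Y_L)\,d\pi-\int_{\hat H}(1-\hat Y_{L-1}\circ\hat T_0)\,d\pi .$$
Here both integrands vanish on $\hat H_\e$ when $\e\notin E_L$. Let $L\to\infty$. The first integrand increases to $1-\exp(-\int f\,d\Cl_y)$. The $\hat T$-orbit of $\hat T_0y$ follows $\hat T_0$ until it first meets $\hat H$. So the second integrand increases to $1-\exp(-\int f\,d\Cl_{\hat Ry})$ on $\mathcal R$, and it vanishes off $\mathcal R$. Both limits are integrable by Lemma \ref{lem:entrance}, and the difference of their integrals is $\mathcal I(f)$.

Now insert \eqref{eq:trunc} in \eqref{eq:tele} and divide by $\ell\delta^2$. Let $\delta\to0$ and then $L\to\infty$. This gives $1-\mu_0(Y_\ell)=\ell\delta^2(\mathcal I(f)+o(1))$, and \eqref{eq:switch} completes the proof.
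\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The first assertions are Lemmas \ref{lem:trace} and \ref{lem:entrance}. Let $\mu\in\B$ be a probability, and let $f$ be a step function supported in $[0,t_0]\times F\times\bar J^2$. We show that
\begin{equation}\label{eq:laplace}
\int e^{-\mathcal N_\delta(f)}d\mu\longrightarrow\exp\Big(-\int_0^\infty\mathcal I(f(t,\cdot))\,dt\Big).
\end{equation}
The right side is the Laplace functional of $\mathcal N$.

Divide the times up to $t_0\delta^{-2}$ alternately into gaps of length $g$ and stretches of length $\ell$, starting with a gap. By Proposition \ref{prop:LY}(1), the one-site densities of $\LG_\delta^n\mu$ are uniformly bounded. So a collision on $F$ during the first gap has probability $O(g\delta)$. At each later time a collision on $F$ has probability $O(\delta^2)$, by \eqref{eq:two} and Proposition \ref{prop:LY}(2) applied to $\mu-\mu_\delta$. Hence we may ignore all gaps, and the boundedly many stretches in which $f$ changes with time, at a cost $O(g\delta+g/\ell+\ell\delta^2)=o(1)$.

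On the $i$th stretch $f$ now equals a function $f_i$ of the edge and the mark, taken from a fixed finite list. We take $f_i=0$ on the ignored stretches. Let $\Phi_i$ be the factor of $e^{-\mathcal N_\delta(f)}$ that comes from the first $i$ stretches, and let $n=i(g+\ell)$. Refine $\A$ by the endpoints of the rescaled intervals that define $f$. The resulting partition has a number of cut points that is bounded independently of $\delta$. The function $\Phi_i$ is determined by the itineraries of length $n$ of finitely many particles in that partition. By Proposition \ref{prop:LY}(1), $\mu'=\LG_\delta^n(\Phi_i\mu)$ satisfies $\|\mu'\|\le C\delta^{-2d}$.

Apply Proposition \ref{prop:LY}(2) to $\mu'-\mu'(X)\mu_0$ over the next gap. With $Y_\ell$ defined from $f_{i+1}$, we obtain
$$\mu(\Phi_{i+1})=\mu'(Y_\ell\circ T_\delta^g)=\mu(\Phi_i)\,\mu_0(Y_\ell\circ T_\delta^g)+O\big(\ell^de^{-cg}\delta^{-2d}\big).$$
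By Lemma \ref{lem:block} and the choice of $g$, uniformly in $i$,
$$\mu(\Phi_{i+1})=\mu(\Phi_i)\exp\big(-\ell\delta^2\mathcal I(f_{i+1})\big)+o(\ell\delta^2).$$
There are $O(\ell^{-1}\delta^{-2})$ stretches, so \eqref{eq:laplace} follows.

A nonnegative continuous function with compact support is a uniform limit, from above and from below, of step functions with a common compact support. By Lemma \ref{lem:entrance} and dominated convergence, \eqref{eq:laplace} extends to such functions. This proves that $\mathcal N_\delta$ converges in law to $\mathcal N$. Taking in \eqref{eq:laplace} combinations of the indicators of the sets $[0,t)\times F\times\bar J^2$ proves the rest of (1).

For $0<z<1$ and $n=\lceil\delta^{-2}\rceil$, compare (1), for $\mu=\mu_0$, with Theorem \ref{thm:1}(1). Since $\PP_{\delta,F}$ is real on the real axis, this gives (2) for such $z$. The functions $\delta^{-2}\PP_{\delta,F}$ are holomorphic and uniformly bounded. So Vitali's theorem gives (2) for all $|z|<1$, including $z=0$.
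\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The first claim follows from \eqref{eq:overlap} and Lemma \ref{lem:trace}, after decreasing $\eps_0$ in terms of $\inf\rho$. Every cluster meets $E$, so $\delta^{-2}r_{\delta,E}\to\pin(\hat H)=\pi(\hat H)-\pi(\mathcal R)$. On $\mathcal R$ we have $|u|,|u'|<1/(2\alpha)$. Thus $\pi(\mathcal R)\le\alpha^{-2}\pi(\hat H)$ by Lemma \ref{lem:trace}(1).

(2) Now $T_0$ is the product map, and $\mu_0$ is the product measure with density $\rho$ at each site. Ordinary particles never collide under $\hat T$ or $\hat T_0$. So each cluster, and each return, stays on its initial edge. This gives the independence. Under the stated assumptions, the mark has constant density $\rho(a_\vv)\rho(a_{-\vv})$ under $\pi$ on an edge $\e$ in direction $\vv$. A first return can occur only at the least period $k$, and it does so on a rectangle of marks of area $1-\theta_\vv$. Hence $\pin(\hat H_\e)=\theta_\vv\rho(a_\vv)\rho(a_{-\vv})$. By Theorem \ref{thm:3}(2), $\delta^{-2}L^{-d}r_{\delta,F_L}$ has the stated limit for each $L$. Theorem \ref{thm:1}(3) allows us to let $L\to\infty$.
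\end{proof}

\section{Auxiliary uniform Lasota--Yorke inequalities}\label{sec:LY}
We say that a partition of $I$ has $k$ \emph{cut points} if, up to a finite set, its atoms are unions of the intervals into which $k$ points divide $I$. The partition $\A$ into the sets $A_{\delta,\vv}$, $A_{\eps,\vv}\setminus A_{\delta,\vv}$ and $I\setminus A_\eps$ has at most $8d$ cut points. For a partition $\A'$ and $W\in\A'_n=\bigvee_{j<n}\tau^{-j}\A'$, we write $P_Wh=P^n(1_Wh)$. In this section $\delta=0$ is allowed.

\begin{lem}\label{lem:LY}
For each $k$ there is $C_k$, depending only on $k$ and $\tau$, such that for every partition $\A'$ with $k$ cut points and all $n$,
$$\sum_{W\in\A'_n}\|P_Wh\|\le C_k\big(\sigma^n\|h\|+|h|_1\big).$$
\end{lem}
\begin{proof}
Let $I'$ be the domain of a branch of $\tau^n$, and put $f=h/|(\tau^n)'|$. Each $\tau^j$, $j<n$, is injective on $I'$. So $I'$ splits into at most $kn+1$ intervals $I''$, each contained in an atom of $\A'_n$. Variation is invariant under a monotone change of variable. Also, $\|\cdot\|$ does not increase under multiplication by the indicator of an interval. Hence
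$$\|P^n(1_{I''}h)\|=\|1_{I''}f\|\le\|1_{I'}f\|\le3\operatorname{var}_{I'}f+\frac2{m(I')}\int_{I'}|f|\,dm .$$
On $I'$ the function $1/|(\tau^n)'|$ is at most $\alpha^{-n}$ and has a bounded derivative. Summing over $I''$ and $I'$, we get
$$\sum_{W\in\A'_n}\|P_Wh\|\le(kn+1)\big(3\alpha^{-n}\|h\|+D_n|h|_1\big),$$
where $D_n$ depends only on $n$ and $\tau$. Choose $n_0$ with $3(kn_0+1)\alpha^{-n_0}\le\sigma^{n_0}$. Now iterate, using $P_{W\cap\tau^{-n}W'}=P_{W'}P_W$ and $\sum_W|P_Wh|_1\le|h|_1$.
\end{proof}

Parts (2) and (3) of the next proposition follow the decoupling argument of Keller and Liverani \cite{KL06}. They applied it to this model in \cite{KL09} under the condition $\alpha>4+4d$. Lemma \ref{lem:LY} makes that condition unnecessary.

\begin{prop}\label{prop:LY}
Let $0\le\delta\le\eps\le\eps_0$ and $\mu\in\B$.
\begin{enumerate}
\item We have $\|\LG_\delta^n\mu\|\le C\|\mu\|$. Let $\A'$ refine $\A$ and have $k$ cut points. Let $\Phi$, with $|\Phi|\le1$, depend only on the atoms of $\A'_n$ that contain finitely many given coordinates. Then $\|\LG_\delta^n(\Phi\mu)\|\le2C_k(2n+1)^d\|\mu\|$.
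\item If $\mu(X)=0$, then $|(\LG_\delta^n\mu)_{\Lambda'}|_1\le C|\Lambda'|e^{-cn}\|\mu\|$ for every finite $\Lambda'\subset\ZZ^d$.
\item $T_\delta$ has a unique invariant probability $\mu_\delta\in\B$, and $\|\mu_\delta\|\le C$. The finite dimensional marginals of $\LG_\delta^nm$ converge in $L^1$ to those of $\mu_\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
We work with densities $h$ on $I^\Lambda$, for a finite set $\Lambda$, and write $\LG$ for the transfer operator there. The constants do not depend on $\Lambda$.

(1) Let $W=(W_\q)_{\q\in\Lambda}$ be a family of atoms of $\A'_n$. On $\prod_\q W_\q$, both $\Phi$ and the permutation of the particles after $n$ steps are constant. So $\LG^n(\Phi h)$ is the sum over $W$ of the functions $\Phi(W)(\bigotimes_\q P_{W_\q})h$, each with its variables permuted. The variable that arrives at $\p$ comes from a site within distance $n$. Therefore
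$$\Var_\p\LG^n(\Phi h)\le\sum_{|\q-\p|\le n}\sum_W\Var_\q\Big(\Big(\bigotimes_{\q'}P_{W_{\q'}}\Big)h\Big).$$
For $\q'\ne\q$, the operators $P_{W_{\q'}}$ commute with translations of $x_\q$, and they satisfy $\sum_{W_{\q'}}|P_{W_{\q'}}f|_1\le|f|_1$. So they can be dropped, together with the sums over the $W_{\q'}$. Applying Lemma \ref{lem:LY} on each line in the direction $\q$, we get
$$\|\LG^n(\Phi h)\|\le C_k(2n+1)^d\big(\sigma^n\|h\|+|h|_1\big).$$
For $\Phi=1$ and $\A'=\A$ we iterate this with a fixed large $n$, and obtain
\begin{equation}\label{eq:LYlat}
\|\LG^nh\|\le Ce^{-cn}\|h\|+C|h|_1 .
\end{equation}
These two inequalities give (1).

(2) Let $M_\q$ denote integration over $x_\q$, regarded as an operator on $L^1(I^\Lambda)$. Then $\|M_\q h\|\le\|h\|$. This is clear in the directions other than $\q$, and $\Var_\q M_\q h\le2|h|_1\le\Var_\q h$. If $M_{\q_1}\cdots M_{\q_s}f=0$, then
\begin{equation}\label{eq:split}
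f=\sum_{i=1}^sf_i,\qquad f_i=(1-M_{\q_i})M_{\q_1}\cdots M_{\q_{i-1}}f,
\end{equation}
with $M_{\q_i}f_i=0$ and $\|f_i\|\le2\|f\|$.

Suppose that $M_\p h=0$. Let $\LG'$ be the transfer operator with all edges at $\p$ removed. Under this dynamics $x_\p$ evolves separately from the other coordinates. So \eqref{eq:mix}, applied on lines in the direction $\p$, gives $|\LG'^nh|_1\le C\sigma^n\|h\|$. The two dynamics agree for $n$ steps unless $\tau^jx_\p\in A_\eps$ for some $j<n$. The marginal of $|h|$ in $x_\p$ has variation at most $\|h\|$, so the integral of $|h|$ over that set is at most $Cn\eps\|h\|$. Hence $|\LG^nh|_1\le C(\sigma^n+n\eps)\|h\|$, and by \eqref{eq:LYlat}
$$\|\LG^{2n}h\|\le C(e^{-cn}+n\eps)\|h\|.$$
After $2n$ steps, the coordinates at distance more than $2n$ from $\p$ do not depend on $x_\p$. So $\LG^{2n}h$ integrates to zero over the remaining coordinates. By \eqref{eq:split}, it is a sum of functions, each annihilated by some $M_\q$, whose norms add up to at most
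$$2C(4n+1)^d(e^{-cn}+n\eps)\|h\|.$$
Choose $n$ and then $\eps_0$ so that this is at most $\|h\|/2$. Iterating, we get
\begin{equation}\label{eq:forget}
|\LG^jh|_1\le Ce^{-cj}\|h\|\quad\text{for all }j\ge0,\text{ whenever }M_\p h=0 .
\end{equation}
Now let $\Lambda$ be the set of sites within distance $n$ of $\Lambda'$. Apply \eqref{eq:split} to $\mu_\Lambda$, and \eqref{eq:forget} to each of the at most $|\Lambda'|(2n+1)^d$ terms. This gives (2), with a smaller $c$.

(3) By (2) applied to $\LG_\delta m-m$, the marginals of $\LG_\delta^nm$ are Cauchy in $L^1$. Their limits define a probability $\mu_\delta$. It is invariant because $T_\delta$ is local, and $\|\mu_\delta\|\le C$ by (1) and the lower semicontinuity of variation. Uniqueness follows from (2).
\end{proof}

\begin{lem}\label{lem:product}
There is $K=K(\tau,d)$ with the following property. For each finite $\Lambda$, the density $(\mu_\delta)_\Lambda$ is an $L^1$ limit of densities $\EE\bigotimes_{\p\in\Lambda}h_\p$, where the $h_\p$ are random probability densities on $I$ with
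\begin{equation}\label{eq:moment}
\EE\prod_{\p\in\Lambda'}\|h_\p\|\le K^{|\Lambda'|}\quad\text{for all }\Lambda'\subset\Lambda .
\end{equation}
In particular $(\mu_\delta)_\Lambda\le K^{|\Lambda|}$.
\end{lem}
\begin{proof}
Let $C_*\ge1$ be the constant of Lemma \ref{lem:LY} for $8d$ cut points. Choose $n$ with $C_*(2n+1)^d\sigma^n\le\frac12$, and put $K=2C_*(2n+1)^d$. Lebesgue measure has a representation satisfying \eqref{eq:moment}, since $\|1\|=2\le K$. By Proposition \ref{prop:LY}(3), it suffices to show that $\LG^n$ preserves the existence of such a representation in any finite box.

Given $(h_\q)$, choose atoms $W_\q\in\A_n$ independently, with probabilities $\int_{W_\q}h_\q\,dm$. Put $h'_\q=P_{W_\q}h_\q/\int_{W_\q}h_\q\,dm$. Let $h''_\p=h'_\q$, where $\q$ is the initial site of the particle that these atoms send to $\p$. Then $\LG^n\EE\bigotimes h_\p=\EE\bigotimes h''_\p$. Given $(h_\q)$, the $h'_\q$ are independent, and by Lemma \ref{lem:LY} the conditional mean of $\|h'_\q\|$ is at most $C_*(\sigma^n\|h_\q\|+1)$. We sum over the injections $\iota$ from $\Lambda'$ to the box that move each site by at most $n$. Expanding the products and using \eqref{eq:moment}, we obtain
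\begin{align*}
\EE\prod_{\p\in\Lambda'}\|h''_\p\|&\le\sum_\iota\EE\prod_{\p\in\Lambda'}C_*\big(\sigma^n\|h_{\iota(\p)}\|+1\big)\\
&\le\big(C_*(2n+1)^d(\sigma^nK+1)\big)^{|\Lambda'|}\le K^{|\Lambda'|}.\qedhere
\end{align*}
\end{proof}

\end{document}
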